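# A short proof that LEF Kazhdan groups can fail the factorization property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thom constructed a finitely generated Kazhdan group that is locally embeddable into finite groups but does not have Kirchberg's factorization property. We give a short, self-contained proof that such a group exists. The group is built from a Jordan block over $\mathbb F_5$ and its transpose. The factorization property is refuted directly by the Bolzano–Weierstrass theorem, without the theorems of Kirchberg and Mal'cev. We also reprove Thom's second theorem, that a hyperlinear Kazhdan group need not be initially subamenable, without finite presentations or von Neumann algebras.

## 1. Introduction

A *local embedding* of a subset $F$ of a group is an injective map $\psi$ from $F$ to a group such that $\psi(gh)=\psi(g)\psi(h)$ whenever $g,h,gh\in F$. A group is *LEF* if every finite subset has a local embedding into a finite group. It is *initially subamenable* if every finite subset has a local embedding into an amenable group.

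Write $\operatorname{tr}$ for the normalized trace on $M_n(\mathbb C)$, and put $\|a\|_2=\operatorname{tr}(a^*a)^{1/2}$. A finitely generated group is *hyperlinear* if one can assign sequences of unitary matrices to its generators so that the normalized trace of each word tends to $1$ if the word is trivial in the group, and to $0$ otherwise. Regular representations of finite groups show that LEF groups are sofic and hyperlinear.

A group $G$ has the *factorization property* if there are unital completely positive maps $\phi_k\colon C^*G\to M_{n_k}(\mathbb C)$ with
$$\|\phi_k(a)\phi_k(b)-\phi_k(ab)\|_2\to0,\qquad \operatorname{tr}\phi_k(a)\to\tau(a)$$
for all $a,b$ in the maximal group $C^*$-algebra $C^*G$. Here $\tau$ is the canonical trace.

We prove the two main theorems of [T].

**Theorem A** (Thom). *There is a finitely generated Kazhdan group that is LEF, hence sofic and hyperlinear, but does not have the factorization property.*

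**Theorem B** (Thom). *There is a hyperlinear Kazhdan group that is not initially subamenable.*

### Previous proofs

For Theorem A, Thom uses a central quotient of a matrix group over $\mathbb F_p[t,t^{-1}]$. Property (T) comes from theorems of Suslin and Shalom or, following Valette, from $S$-arithmetic lattices. The group is non-Hopfian, so by a theorem of Mal'cev it is not residually finite. He concludes with Kirchberg's theorem [Ki] that a Kazhdan group with the factorization property is residually finite.

The simplest route I know in the later literature starts from the theorem of Ershov and Jaikin-Zapirain [EJ] that $\mathrm{EL}_3(R)$ has property (T) for every finitely generated ring $R$. Over $\mathbb F_p$ with $p\ge5$, this can be proved by estimating angles between fixed spaces of finite subgroups [EJ, Ka2]. Limits of the groups $\mathrm{EL}_3(M_n(\mathbb F_p))$, which Kassabov [Ka1] used to build expanders, are then LEF Kazhdan groups; see Mimura [M]. One shows that a suitable limit is not residually finite, and again applies Kirchberg's theorem. The proof of that theorem constructs a separating family of finite-dimensional representations, and then uses the residual finiteness of finitely generated linear groups.

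Thom's proof of Theorem B rests on de Cornulier's finitely presented non-Hopfian Kazhdan group [C], whose finite presentability relies on work of Abels. A recent preprint of Burton and Juschenko [BJ] obtains the stronger conclusion that the dyadic version of this group is not sofic.

### What is new

1. **Theorem A is proved without passing through residual finiteness.** A five-line inequality, Lemma 3, replaces Kirchberg's theorem and both theorems of Mal'cev. From Kirchberg's argument we keep only the idea of treating the Stinespring projection as a Hilbert–Schmidt vector. The hypothesis of Lemma 3 is checked by multiplying two matrix units.
2. **Theorem B is proved without finite presentability.** Four explicit relations replace de Cornulier's theorem, and the Fejér kernel gives hyperlinearity.

Our groups belong to the known family $\mathrm{EL}_3(R)$, and Lemmas 1 and 2 are special cases of results in [EJ], whose method originates in [DJ]. We prove them in full, by a short computation with the square of a Laplacian in the style of [O].

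Sections 2–4 contain the whole proof of Theorem A. They use only elementary representation theory of finite groups, the spectral theorem and Stinespring's dilation theorem.

**Conventions.** Rings are associative and unital, and $[g,h]=g^{-1}h^{-1}gh$. In a unitary representation we denote a group element and its image by the same letter. We use Kazhdan's definition of property (T): a unitary representation with almost invariant vectors has a nonzero invariant vector. For countable groups this is equivalent to the cocycle definition used in [T]; see [BHV, Chapter 2].

## 2. Property (T)

Call three subgroups $X_1,X_2,X_3$ of a group a *triangle* if any two of them generate a finite $5$-group of nilpotency class at most $2$.

**Lemma 1.** *Let $\Gamma$ be generated by a triangle, and let $S=X_1\cup X_2\cup X_3$. For every unitary representation of $\Gamma$ on a Hilbert space $H$ and every $\xi\in H$,*
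$$\operatorname{dist}(\xi,H^\Gamma)\le4\max_{g\in S}\|g\xi-\xi\|.$$
*In particular, $\Gamma$ is a finitely generated Kazhdan group.*

*Proof.* Let $P_i=|X_i|^{-1}\sum_{x\in X_i}x$ be the projection onto the $X_i$-fixed vectors. Put $\theta=1/\sqrt5$ and $D_{ij}=2-P_i-P_j$ for $i\neq j$. We claim that
$$D_{ij}^2\ge(1-\theta)D_{ij}.\tag{1}$$

It suffices to check this in an irreducible representation of the finite group $\langle X_i,X_j\rangle$. There commutators act as scalars, by Schur's lemma. If the images of $X_i$ and $X_j$ commute, then the eigenvalues of $D_{ij}$ lie in $\{0,1,2\}$, and (1) holds.

Otherwise, the $y\in X_j$ whose images commute with the image of $X_i$ form a proper subgroup, which has index at least $5$. For any other $y\in X_j$, some $x\in X_i$ satisfies $xy=\lambda yx$ with a scalar $\lambda\ne1$. Then
$$P_iyP_i=P_ixyP_i=\lambda P_iyxP_i=\lambda P_iyP_i,$$
so $P_iyP_i=0$. Averaging over $y\in X_j$ gives $\|P_jP_i\|^2=\|P_iP_jP_i\|\le\theta^2$. Hence, for every vector $v$,
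$$\|(P_i+P_j)v\|^2\le(1+\theta)\big(\|P_iv\|^2+\|P_jv\|^2\big)=(1+\theta)\langle(P_i+P_j)v,v\rangle .$$
So $P_i+P_j\le1+\theta$, that is, $D_{ij}\ge1-\theta$. This proves (1).

Now put $\Delta=\sum_i(1-P_i)$. Summing (1) over the three pairs gives
$$\Delta^2+\Delta\ge2(1-\theta)\Delta .$$
Since $1-2\theta>1/10$, we get $\Delta^2\ge\Delta/10$. Thus the spectrum of the positive operator $\Delta$ avoids $(0,1/10)$. Its kernel is $H^\Gamma$, so
$$\frac1{10}\operatorname{dist}(\xi,H^\Gamma)^2\le\langle\Delta\xi,\xi\rangle=\sum_{i=1}^3\frac1{2|X_i|}\sum_{x\in X_i}\|x\xi-\xi\|^2\le\frac32\max_{g\in S}\|g\xi-\xi\|^2.\qquad\square$$

For a ring $R$ and $i\neq j$, let $e_{ij}(r)$ be the identity matrix with $r$ added in position $(i,j)$. The $3\times3$ matrices of this form generate the group $\mathrm{EL}_3(R)$. For distinct $i,j,k$,
$$e_{ij}(r)e_{ij}(r')=e_{ij}(r+r'),\qquad [e_{ij}(r),e_{jk}(r')]=e_{ik}(rr').\tag{2}$$

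**Lemma 2.** *If $R$ is a finitely generated $\mathbb F_5$-algebra, then $\mathrm{EL}_3(R)$ is generated by a triangle.*

*Proof.* Let $L$ be the linear span of $1$ and a finite generating set of $R$. Put
$$X_1=e_{12}(L),\qquad X_2=e_{23}(L),\qquad X_3=e_{31}(L).$$
The group $\langle X_1,X_2\rangle$ consists of upper unitriangular matrices with entries in the finite set $\operatorname{span}(L\cdot L)$. So it is a finite $5$-group of class at most $2$. The other two pairs follow by permuting the indices.

By (2) with $r'=1$, the group $\langle X_1,X_2,X_3\rangle$ contains all six subgroups $e_{ij}(L)$. By (2) again, the elements $r$ for which it contains all six $e_{ij}(r)$ form a subring. This subring contains $L$, so it is $R$. $\square$

## 3. The obstruction

In this section and the next, the norm of an operator is its unnormalized Hilbert–Schmidt norm.

**Lemma 3.** *Suppose that a group $\Gamma$ contains elements $z$ and $x_i,y_i$ $(i\ge0)$ with*
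$$[x_j,y_j]=z,\qquad [x_i,y_j]=1\quad(i\ne j).\tag{3}$$
*Then, in every unitary representation of $\Gamma$, every orthogonal projection $P$ of finite rank satisfies*
$$\|zP-P\|\le6\sup_{g\in\Gamma}\|gP-Pg\|.$$

*Proof.* Let $\delta$ be the supremum, and let $\varepsilon>0$. We have $\|x_iP-Px_iP\|=\|(x_iP-Px_i)P\|\le\delta$. The operators $Px_iP$ form a bounded sequence in a finite-dimensional space. Hence $\|x_jP-x_iP\|\le2\delta+\varepsilon$ for some $i\ne j$.

Put $x=x_i^{-1}x_j$ and $y=y_j$. Then $\|xP-P\|\le2\delta+\varepsilon$, and $[x,y]=z$ by (3). Replacing $yP$ by $Py$ changes $(x-1)yP$ by at most $2\delta$. Therefore
$$\|zP-P\|=\|xyP-yxP\|\le\|(x-1)yP\|+\|P-xP\|\le2\delta+2\|xP-P\|\le6\delta+2\varepsilon.\qquad\square$$

## 4. Proof of Theorem A

**The group.** Let
$$M=\prod_{n\ge1}M_n(\mathbb F_5)\Big/\bigoplus_{n\ge1}M_n(\mathbb F_5)$$
be the ring of sequences of matrices, where two sequences are identified if they agree for all large $n$. Index rows and columns from $0$, and write $E_{ij}$ for the matrix units. Let $s\in M$ be the sequence of nilpotent Jordan blocks $\sum_{i=0}^{n-2}E_{i+1,i}$, and let $t$ be the sequence of their transposes. Let $R$ be the subalgebra generated by $s$ and $t$, and put
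$$G=\mathrm{EL}_3(R).$$
By Lemmas 1 and 2, $G$ is a Kazhdan group, with a finite generating set $S$ as in Lemma 1.

**$G$ is LEF.** In fact $\mathrm{GL}_3(M)$ is LEF. Given a finite subset $F$, represent each $g\in F$ by a sequence $g_n\in\mathrm{GL}_{3n}(\mathbb F_5)$. Choose $m$ so that $g_nh_n=(gh)_n$ whenever $n\ge m$ and $g,h,gh\in F$. Distinct elements of $F$ differ at infinitely many $n$. So for large $m'$, the map $g\mapsto(g_m,\dots,g_{m'})$ is a local embedding of $F$ into a finite group.

**$G$ satisfies (3).** The element $p=1-st$ is represented by $E_{00}$, so it is nonzero. For large $n$, the elements $pt^i$ and $s^jp$ are represented by $E_{0i}$ and $E_{j0}$. Their product $(pt^i)(s^jp)$ is $p$ if $i=j$ and $0$ otherwise. By (2), the elements
$$x_i=e_{12}(pt^i),\qquad y_j=e_{23}(s^jp),\qquad z=e_{13}(p)\ne1$$
satisfy (3).

**$G$ does not have the factorization property.** Let $\phi\colon C^*G\to M_n(\mathbb C)$ be unital and completely positive. By Stinespring's theorem, there are a unitary representation of $G$ and an orthogonal projection $P$ of rank $n$ such that $\phi(g)=PgP$ on the range of $P$. Expanding the squares gives
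$$\|zP-P\|^2=2n\big(1-\operatorname{Re}\operatorname{tr}\phi(z)\big),\qquad \|gP-Pg\|^2=2n\big(1-\|\phi(g)\|_2^2\big).$$

Apply Lemma 1 to the conjugation action of $G$ on Hilbert–Schmidt operators. It places $P$ within $4\max_{g\in S}\|gP-Pg\|$ of an operator commuting with $G$. Hence
$$\sup_{g\in G}\|gP-Pg\|\le8\max_{g\in S}\|gP-Pg\|.$$
Lemma 3 now gives
$$1-\operatorname{Re}\operatorname{tr}\phi(z)\le48^2\max_{g\in S}\big(1-\|\phi(g)\|_2^2\big).\tag{4}$$

Maps $\phi_k$ as in the factorization property would satisfy $\operatorname{tr}\phi_k(z)\to0$ and $\|\phi_k(g)\|_2^2=\operatorname{tr}\big(\phi_k(g^{-1})\phi_k(g)\big)\to1$ for each $g$. The left side of (4) would then tend to $1$ and the right side to $0$. This contradiction proves Theorem A. $\blacksquare$

Like Thom's group, $G$ is not residually finite. In a finite quotient $x_i=x_j$ for some $i\ne j$, and then (3) gives $z=1$.

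## 5. Proof of Theorem B

**The group.** Let $\Lambda\le\mathrm{GL}_4(\mathbb Z[1/2])$ be generated by
$$a=e_{12}(1),\qquad b=e_{24}(1),\qquad d=\operatorname{diag}(1,2,1,1)$$
and the permutation matrix $w$ of the transposition $(2\,3)$. The element $c=[a,b]=e_{14}(1)$ is central in $\Lambda$ and has infinite order. The element $u=[d,w]=\operatorname{diag}(1,\frac12,2,1)$ satisfies $uau^{-1}=a^2$ and $u^{-1}bu=b^2$. Thus $c$, $u$, $a=[a,u^{-1}]$ and $b=[b,u]$ are all commutators in $\Lambda$.

As in [M, §2], we pass to the group ring and put $\Gamma=\mathrm{EL}_3(\mathbb F_5[\Lambda])$. Reduction modulo a large odd integer is injective on any given finite subset of $\Lambda$. So finite quotient rings separate the points of $\mathbb F_5[\Lambda]$, and $\Gamma$ is residually finite.

For $g,h\in\Lambda$, Whitehead's identities show that $\Gamma$ contains
$$W(g)=\operatorname{diag}(g,g^{-1},1)=e_{12}(g)\,e_{21}(-g^{-1})\,e_{12}(g-1)\,e_{21}(1)\,e_{12}(-1)$$
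and
$$W(g^{-1})W(h^{-1})W(gh)=\operatorname{diag}([g,h],1,1).$$
Permuting the indices and multiplying, we see that $\Gamma$ contains the scalar matrix $[g,h]I_3$. So we may regard $a,b,c,u$ as scalar matrices in $\Gamma$, and then $c$ is central in $\Gamma$. Put
$$K=\Gamma/\langle c^2\rangle .$$

By Lemma 2, $\Gamma$ is generated by a triangle. Its image is a triangle $X_1,X_2,X_3$ generating $K$, so $K$ is Kazhdan by Lemma 1. In $K$ we have $c\ne1$ and
$$ua=a^2u,\qquad ab=bac,\qquad ac=ca,\qquad c^2=1.\tag{5}$$

**$K$ is not initially subamenable.** In a finite group, the relations (5) force $c=1$. Indeed, $a$ is conjugate to $a^2$, so its order $m$ is odd. Then $1=b^{-1}a^mb=(ac)^m=c^m=c$.

Let $F\subset K$ be a ball about $1$ for the generating set $X_1\cup X_2\cup X_3$. Take it large enough to contain the three finite groups $\langle X_i,X_j\rangle$ and all products of at most three factors from $\{a,b,c,u\}$. Suppose that $\psi$ is a local embedding of $F$ into an amenable group.

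The map $\psi$ is a homomorphism on each $\langle X_i,X_j\rangle$, so the subgroups $\psi(X_i)$ form a triangle. The group $A$ they generate contains $\psi(F)$, by induction on word length. Since $A$ is amenable, $\ell^2(A)$ has almost invariant vectors. By Lemma 1 it has a nonzero invariant vector, so $A$ is finite. The images of $a,b,c,u$ satisfy (5). Hence $\psi(c)=1=\psi(1)$, contradicting injectivity.

**$K$ is hyperlinear.** This is an instance of Thom's observation that hyperlinearity passes to central quotients. Here is a direct proof.

Put $\gamma=c^2$. It suffices to approximate the indicator function of $\langle\gamma\rangle$, on any finite set $F\subset\Gamma$ containing $1$, by normalized characters of finite-dimensional unitary representations of $\Gamma$. The images of the generators of $\Gamma$ then give the required matrices for $K$.

Take $N$ large and put $\eta=N^{-1/2}\sum_{k=1}^N\gamma^k$, a central element of $\mathbb C[\Gamma]$. Choose a finite quotient of $\Gamma$ in which every nontrivial element $\gamma^kg$ with $|k|<N$ and $g\in F$ remains nontrivial. Let $\rho$ be its regular representation, viewed as a representation of $\Gamma$, and put $f(g)=\operatorname{tr}\rho(\eta^*\eta g)$. For $g\in F$,
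$$f(g)=\begin{cases}1-|m|/N&\text{if }g=\gamma^m,\\[2pt] 0&\text{if }g\notin\langle\gamma\rangle.\end{cases}$$
As $N\to\infty$, these values tend to those of the indicator function.

The element $\eta^*\eta$ acts as a nonnegative scalar on each irreducible summand of $\rho$, and $f(1)=1$. So $f$ is a convex combination of normalized irreducible characters. Approximate the weights by rational weights. The resulting function is the normalized character of a direct sum of these irreducible representations with suitable multiplicities. This proves Theorem B. $\blacksquare$

Thom's own example has further properties beyond the statement of Theorem B: it is finitely presented and embeds in a connected Lie group. We do not claim these for $K$.

## 6. A by-product

Thom [T, §1] raises the question whether Kazhdan groups without proper subgroups of finite index, such as Champetier's, can be hyperlinear. Changing the two matrices in Section 4 gives a group of this kind that is even LEF. The idea of approximating a minimal system by periodic ones is used in [GM] to show that topological full groups are LEF. This section is not needed for Theorems A and B, and I make no claim of priority for it.

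**Proposition 4.** *There is an infinite LEF Kazhdan group with no nontrivial finite quotient.*

*Proof.* Identify $\mathbb F_5^n$ with the space of functions on $\frac1n\mathbb Z/\mathbb Z\subset\mathbb R/\mathbb Z$. Let $v\in M$ be the sequence of translations by $\lfloor n\sqrt2\rfloor/n$. Let $f\in M$ be the sequence of multiplications by the indicator function of $[0,\frac12)$. Let $R'$ be the algebra generated by $v$, $v^{-1}$ and $f$. As in Section 4, the nontrivial group $\mathrm{EL}_3(R')$ is LEF and Kazhdan.

Let $N$ be a normal subgroup of finite index. By (2),
$$I=\{r\in R' : e_{ij}(r)\in N\text{ for all }i\ne j\}$$
is a two-sided ideal of finite index. So $v^k\equiv1\pmod I$ for some $k\ge1$. Replacing $k$ by a multiple, we may assume that the fractional part of $k\sqrt2$ lies in $(\frac14,\frac12)$.

For $\beta\in(\frac14,\frac12)$, three points $x,\ x+\beta,\ x+2\beta$ cut the circle into arcs shorter than $\frac12$, so they never lie in one half circle. Hence, for both $q=f$ and $q=1-f$,
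$$q\cdot v^kqv^{-k}\cdot v^{2k}qv^{-2k}=0\quad\text{in }M.$$
Modulo $I$ this says $q=0$. Thus $1=f+(1-f)\in I$, and $N$ is the whole group. In particular, the group is infinite. $\square$
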